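\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bft}{\mathbf t}
\newcommand{\ttau}{\widetilde{\tau}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the mKP property of open Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Tessler and Troshkin proved that the partition functions of open Hurwitz numbers, in which every boundary component has weight $\pm N$, form a tau-sequence of the mKP hierarchy. We give a short elementary proof. For $N\ge 0$, before the cut-and-join flow is applied, the wave function of the $N$-th partition function has a zero of order $N$, and its leading Taylor coefficient there produces the next partition function. One commutation relation carries this along the flow, and polynomiality in $N$ takes care of negative $N$. The proof uses neither the Fock space nor the Sato Grassmannian, and it gives the B\"acklund--Darboux transformation explicitly for every $N\ge 0$.
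\end{abstract}


\maketitle

\section{Introduction}

Two basic generating series of enumerative geometry solve the KP hierarchy. One comes from intersection numbers on the moduli spaces of curves~\cite{Wit91,Kon92}, and the other from simple Hurwitz numbers~\cite{Oko00}. The first was extended to Riemann surfaces with boundary in~\cite{PST24}. The works~\cite{Ale15,ABT17} then suggested that giving weight $N$ to each boundary component should produce a tau-sequence of the modified KP (mKP) hierarchy, that is, a chain of KP tau-functions linked by B\"acklund--Darboux transformations.

\medskip

Buryak, Tessler and Troshkin~\cite{BTT26} established such a statement for Hurwitz numbers. They defined open Hurwitz numbers and proved that their rescaled partition functions $\ttau_N$, $N\in\mbZ$, form an mKP tau-sequence. Their proof, the only one we know of, takes place in the fermionic Fock space. It splits an $N$-fold shift of the times into shifts at $N$ distinct points, merges these points using a specialization of Schur polynomials, and brings the resulting infinite wedge product to triangular form. Negative $N$ is reached through the adjunction involution.

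\medskip

Here we pass directly from $N$ to $N+1$. Let $X(z)=\sum_k X_kz^k$ be the operator that turns a tau-function into the numerator of its wave function. We show that
\begin{equation}\label{eq:main}
\ttau_{N+1}=\sum_{k\in\mbZ}\frac{k^N}{N!}\,q_2^k\,e^{\beta_2k(k+2N+1)/2}\,X_k\ttau_N,\qquad N\ge 0,
\end{equation}
where $\beta_2,q_2$ are two of the formal parameters of $\ttau_N$, and $0^0:=1$. For $\beta_2=0$ this amounts to reading off one Taylor coefficient, and one commutation relation restores $\beta_2$. The right-hand side of~\eqref{eq:main} has the standard form of a B\"acklund--Darboux transformation, so the theorem follows for $N\ge 0$ by induction. It then holds for all $N$, because its equations are polynomial in $N$.

\medskip

Several ingredients come from earlier work. Lemma~\ref{lemma:gluing} below combines Lemmas~3.3 and~3.5 of~\cite{BTT26}, and we prove it by a single monodromy count. Derivatives of the fermionic counterpart of $X(z)$ appear in the proof of~\cite[Proposition~3.4]{BTT26} as the outcome of a determinant computation, and the transformation from $\ttau_0$ to $\ttau_1$ is given in another form in~\cite[Theorem~3.7]{BTT26}. Generating tau-sequences by vertex operators is the method of Adler and van Moerbeke~\cite{AvM99}; see also~\cite{Nak26} for the relation between shifts at distinct points and Darboux transformations. Lemma~\ref{lemma:commutation} is a form of the well-known fact that the cut-and-join operator is diagonal in the Schur basis (see, e.g.,~\cite{KL07}), and we check it directly. The simplification comes from the one-step argument of Lemma~\ref{lemma:Taylor} and from the use of polynomiality.

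\medskip

Section~\ref{section:closed} fixes the notation for closed Hurwitz numbers. Section~\ref{section:open} recalls the open ones and proves the theorem. Appendix~\ref{section:kp} contains the definitions concerning the KP hierarchy. The proof uses two classical facts from that theory: Okounkov's theorem, which is the case $N=0$, and the fact that B\"acklund--Darboux transformations preserve tau-functions. For completeness, both are reproved, in Remark~\ref{remark:Okounkov} and Proposition~\ref{proposition:Darboux}.

\section{Closed Hurwitz numbers}\label{section:closed}

Fix a partition $\lambda$ of $d\ge 1$ and $m$ distinct points in $\mbC$. Consider the holomorphic maps $f\colon C\to\CP^1$ of degree $d$, with $C$ closed and connected, that have profile $\lambda$ over $\infty$, one simple critical point over each of the $m$ points, and no other ramification. The \emph{closed Hurwitz number} $h^c(\lambda,m)$ counts their isomorphism classes with weight $1/\sharp\Aut(f)$. Put $\bfp:=(p_1,p_2,\ldots)$, $p_\lambda:=\prod_ip_{\lambda_i}$, and
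$$
H^c(\bfp,\beta,q):=\sum_{\lambda,m}h^c(\lambda,m)\frac{\beta^m}{m!}q^{|\lambda|}p_\lambda,\qquad \tau^c:=e^{H^c}.
$$
Okounkov's theorem~\cite{Oko00} says that $\tau^c$ is a KP tau-function in the times $t_n=p_n/n$.

\medskip

Write $\d_n:=\frac{\d}{\d t_n}=n\frac{\d}{\d p_n}$ and let $\deg p_n:=n$. The \emph{cut-and-join operator} and the \emph{degree operator} are
$$
\cA:=\frac12\sum_{i,j\ge 1}\big(p_ip_j\d_{i+j}+p_{i+j}\d_i\d_j\big),\qquad E:=\sum_{n\ge 1}p_n\d_n.
$$
They commute, since $\cA$ preserves the degree. For a permutation $\pi$ of cycle type $\lambda$, put $p_\pi:=p_\lambda$. Multiplication by a transposition either cuts one cycle of $\pi$ or joins two, and counting the possibilities gives $\cA p_\pi=\sum_sp_{s\pi}$, where $s$ runs over all transpositions of the underlying set~\cite{GJ97}. Hence
\begin{equation}\label{eq:transpositions}
e^{\beta\cA}p_\pi=\sum_{m\ge 0}\frac{\beta^m}{m!}\sum_{s_1,\ldots,s_m}p_{s_m\cdots s_1\pi}.
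\end{equation}

\section{Open Hurwitz numbers}\label{section:open}

\subsection{Definition}

The unit circle $S^1$ divides $\CP^1$ into two open hemispheres, $\CP^1_+\ni 0$ and $\CP^1_-\ni\infty$.

\begin{definition}[\cite{BTT26}]
Fix $m_1$ distinct points in $\CP^1_+$, $m_2$ distinct points in $\CP^1_-\setminus\{\infty\}$, an integer $d_1\ge 0$, and a partition $\lambda$ of $d_2\ge 0$.
\begin{enumerate}
\item Let $C$ be a compact connected Riemann surface with $\d C\ne\emptyset$. An \emph{open covering} is a nonconstant holomorphic map $f\colon(C,\d C)\to(\CP^1,S^1)$ of degree $d_1$ over $\CP^1_+$ and degree $d_2$ over $\CP^1_-$, with profile $\lambda$ over $\infty$, one simple critical point over each fixed point, and no other ramification.

\smallskip

\item A component of $\d C$ is \emph{negative} if the nearby interior points of $C$ map to $\CP^1_+$, and \emph{positive} if they map to $\CP^1_-$.

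\smallskip

\item The \emph{open Hurwitz number} $h^o_N(\lambda,m_1,m_2,d_1)$ counts isomorphism classes of open coverings with weight $(-N)^{b_-}N^{b_+}/\sharp\Aut(f)$, where $b_-$ and $b_+$ are the numbers of negative and positive components.
\end{enumerate}
\end{definition}

\begin{remark}
These are the signs of Figure~1 and Lemma~3.3 in~\cite{BTT26}, for which the theorem is proved there. In the arXiv version, the sentence introducing the signs names the hemispheres in the opposite order. That reading would replace $N$ by $-N$ in the weights.
\end{remark}

\subsection{Open partition function as an mKP tau-sequence}

The \emph{open partition function} is
$$
\tau^o_N:=\exp\bigg(H^c(\bfp,\beta_1+\beta_2,q_1q_2)+\sum_{\lambda,m_1,m_2,d_1}h^o_N(\lambda,m_1,m_2,d_1)\frac{\beta_1^{m_1}}{m_1!}\frac{\beta_2^{m_2}}{m_2!}q_1^{d_1}q_2^{|\lambda|}p_\lambda\bigg).
$$
Put $\xi(z):=\sum_{n\ge 1}p_nz^n/n$. Define the shift $G$ and the \emph{vertex operator} $X(z)$ by
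$$
Gf:=f\big|_{p_n\mapsto p_n-z^{-n}},\qquad X(z)=\sum_{k\in\mbZ}X_kz^k:=e^{\xi(z)}G.
$$
The operator $X_k$ raises the degree by $k$, so it acts on formal power series in $\bfp$. The wave function of a tau-function $\tau$ is $X(z)\tau/\tau$.

\begin{theorem}[{\cite[Theorem~3.2]{BTT26}}]\label{theorem:main}
The series $\ttau_N:=\tau^o_N|_{q_2\mapsto e^{N\beta_2}q_2}$, $N\in\mbZ$, form a tau-sequence of the mKP hierarchy over the base algebra $\mbC[[\beta_1,\beta_2,q_1,q_2]]$.
\end{theorem}

Explicitly (see Appendix~\ref{section:kp}), we must show for every $N\in\mbZ$ that
\begin{enumerate}
\item[(i)] $\ttau_N$ is a KP tau-function;
\item[(ii)] $\ttau_{N+1}/\ttau_N$ is an eigenfunction for $\ttau_N$.
\end{enumerate}
Negative powers of $q_2$ will occur in intermediate formulas. This is harmless, since the equations in (i) and (ii) can be checked over the larger algebra $\mbC((q_2))[[\beta_1,\beta_2,q_1]]$.

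\begin{proof}
Lemma~\ref{lemma:gluing} computes $\ttau_N$. Lemma~\ref{lemma:Taylor} proves~\eqref{eq:main} for $\beta_2=0$, and Lemma~\ref{lemma:commutation} restores $\beta_2$. We then deduce (i) and (ii).

\begin{lemma}\label{lemma:gluing}
Let $F:=e^{\beta_1\cA}e^{q_1p_1}$ and $\sigma_N:=e^{N\xi(q_2)}\cdot F|_{p_n\mapsto q_2^np_n-N}$. Then
$$
\tau^o_N=e^{\beta_2\cA}\sigma_N,\qquad \ttau_N=e^{\beta_2(\cA+NE)}\sigma_N.
$$
\end{lemma}

\begin{proof}
By the exponential formula, $\tau^o_N$ counts possibly disconnected coverings $f$ whose components are closed or open. Cutting along $f^{-1}(S^1)$ turns $f$ into branched coverings of the two closed hemispheres. Let $S_1,S_2\subset f^{-1}(1)$ be their fibers over $1$, so that $\sharp S_i=d_i$. The monodromy $\pi$ along $S^1$ preserves $S_1$ and $S_2$. Its cycles in $S_1\cap S_2$ are the circles along which the two parts are glued. Those in $S_1\setminus S_2$ are the negative boundary components, and those in $S_2\setminus S_1$ are the positive ones.

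By the Riemann existence theorem on each hemisphere, $f$ is equivalent to the four unconstrained choices below. We number the elements of $S_1$ and of $S_2\setminus S_1$ and divide by the number of numberings, which accounts for the weight $1/\sharp\Aut(f)$. We then sum over the choices in order, recording the current cycle type by a monomial in $\bfp$.
\begin{enumerate}
\item[(a)] Choose $S_1$ and $m_1$ transpositions of it; their product is $\pi|_{S_1}$. By~\eqref{eq:transpositions}, this gives $\sum_{d}\frac{q_1^d}{d!}e^{\beta_1\cA}p_1^d=F$.

\smallskip

\item[(b)] Decide which cycles of $\pi|_{S_1}$ belong to $S_2$. A cycle of length $n$ contributes $q_2^np_n$ if it does, and $-N$ otherwise. This is the substitution $p_n\mapsto q_2^np_n-N$.

\smallskip

\item[(c)] Choose $S_2\setminus S_1$ and a permutation of it. Each cycle of length $n$ contributes $Nq_2^np_n$, so the sum is multiplied by $\exp\big(N\sum_nq_2^np_n/n\big)$. We have now obtained $\sigma_N$, and the recorded monomial is that of $\pi|_{S_2}$.

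\smallskip

\item[(d)] Choose $m_2$ transpositions of $S_2$; their product with $\pi|_{S_2}$ has cycle type $\lambda$. By~\eqref{eq:transpositions}, this applies $e^{\beta_2\cA}$.
\end{enumerate}
This proves the first formula. In each term of $\tau^o_N$ the exponent of $q_2$ equals the degree in $\bfp$. So the rescaling of $q_2$ acts as $e^{N\beta_2E}$, which gives the second formula.
\end{proof}

Call a sum of series \emph{locally finite} if each monomial $q_1^dp_\lambda$ occurs in only finitely many summands. Such a sum can be multiplied by a series, differentiated, or acted on by $e^{\beta_2(\cA+NE)}$ term by term, and it remains locally finite.

\begin{lemma}\label{lemma:Taylor}
For $N\ge 0$ we have $\sigma_{N+1}=\sum_{k\in\mbZ}\frac{k^N}{N!}q_2^kX_k\sigma_N$, and the sum is locally finite.
\end{lemma}

\begin{proof}
Since $Ge^{N\xi(q_2)}=(1-q_2/z)^Ne^{N\xi(q_2)}$, we have
$$
X(z)\sigma_N=(1-q_2/z)^N\cdot\Big(e^{\xi(z)+N\xi(q_2)}\cdot F\big|_{p_n\mapsto q_2^np_n-N-(q_2/z)^n}\Big).
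$$
The coefficient of $q_1^d$ in $F$ is a polynomial in $\bfp$. So in both factors the coefficient of each $q_1^dp_\lambda$ is a Laurent polynomial in $z$. This gives local finiteness and allows the substitution $z=q_2e^u$. At $z=q_2$ the second factor equals $\sigma_{N+1}$. Therefore
$$
\sum_{k\in\mbZ}e^{ku}q_2^kX_k\sigma_N=(1-e^{-u})^N\big(\sigma_{N+1}+O(u)\big)=u^N\sigma_{N+1}+O(u^{N+1}).
$$
Compare the coefficients of $u^N$.
\end{proof}

\begin{lemma}\label{lemma:commutation}
For all $k\in\mbZ$ we have $\cA X_k=X_k\big(\cA-E+\frac{k(k-1)}{2}\big)$.
\end{lemma}

\begin{proof}
The claim is $\cA X(z)-X(z)(\cA-E)=\frac12z^2\frac{d^2}{dz^2}X(z)$, and it suffices to check it on polynomials. Put $U:=\sum_nz^np_n$ and $V:=\sum_nz^{-n}\d_n$. Conjugation by $e^{-\xi}$ replaces $\d_n$ by $\d_n+z^n$, and conjugation by $G$ replaces $p_n$ by $p_n-z^{-n}$. Hence
\begin{align*}
e^{-\xi}\cA e^{\xi}-\cA&=\tfrac12U^2+\tfrac12\sum_n(n-1)z^np_n+\sum_{i,j}z^ip_{i+j}\d_j,\\
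\cA-G\cA G^{-1}&=\tfrac12V^2-\tfrac12\sum_n(n-1)z^{-n}\d_n+\sum_{i,j}z^{-i}p_j\d_{i+j},\\
GEG^{-1}&=E-V.
\end{align*}
Add these three lines. The two double sums and $E$ combine into $UV$, so
$$
\cA X(z)-X(z)(\cA-E)=\tfrac12e^{\xi}\bigg[\Big(U^2+\sum_n(n-1)z^np_n\Big)+2UV+\Big(V^2-\sum_n(n+1)z^{-n}\d_n\Big)\bigg]G.
$$
Since $z\frac{d}{dz}e^{\xi}=e^{\xi}U$ and $z\frac{d}{dz}G=VG$, the right-hand side is the Leibniz expansion of $\frac12z^2\frac{d^2}{dz^2}(e^{\xi}G)$.
\end{proof}

Together with $EX_k=X_k(E+k)$, Lemma~\ref{lemma:commutation} gives
$$
\big(\cA+(N+1)E\big)X_k=X_k\Big(\cA+NE+\tfrac{k(k+2N+1)}{2}\Big).
$$
So applying $e^{\beta_2(\cA+(N+1)E)}$ to the identity of Lemma~\ref{lemma:Taylor}, and using Lemma~\ref{lemma:gluing}, yields formula~\eqref{eq:main} with a locally finite sum.

\medskip

\emph{The case $N\ge 0$.} Statement (i) holds for $\ttau_0=\tau^c(\bfp,\beta_1+\beta_2,q_1q_2)$ by Okounkov's theorem. Suppose it holds for $\ttau_N$. The series $X_k\ttau_N/\ttau_N$ are the coefficients of the wave function of $\ttau_N$, so they are eigenfunctions. By~\eqref{eq:main}, $\ttau_{N+1}/\ttau_N$ is a locally finite linear combination of them, which proves (ii). This ratio has constant term $1$, so Proposition~\ref{proposition:Darboux} gives (i) for $\ttau_{N+1}$.

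\medskip

\emph{The case $N<0$.} By Lemma~\ref{lemma:gluing}, $\ttau_N$ is a power series in $\bfp,\beta_1,\beta_2,q_1,q_2$ with constant term $1$ whose coefficients are polynomials in $N$. The equations~\eqref{eq:linear} expressing (i) and (ii) are, at each power of $z$, differential polynomial identities in $\ttau_N$, $1/\ttau_N$ and $\ttau_{N+1}$. Each of their Taylor coefficients is therefore a polynomial in $N$. These polynomials vanish at all integers $N\ge 0$, so they vanish identically. This proves the theorem.
\end{proof}

The last step shows that (i) and (ii) hold for every complex $N$.

\begin{remark}\label{remark:Okounkov}
The same argument proves Okounkov's theorem. At $q_1=0$ the induction starts from $\ttau_0=1$ and does not need that theorem. It shows that $e^{\beta_2\cA}\exp\big(N\xi(e^{N\beta_2}q_2)\big)$ is a tau-function for every $N\ge 1$. Substitute $\beta_2=\beta$ and $q_2=e^{-N\beta}q/N$, and let $N\to\infty$. The series converges coefficientwise to $e^{\beta\cA}e^{qp_1}$, which is $\tau^c$ by Lemma~\ref{lemma:gluing} with $N=0$. The KP equations pass to the limit, since each of their Taylor coefficients is a polynomial in finitely many Taylor coefficients of the tau-function.
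\end{remark}

\appendix

\section{KP hierarchy and B\"acklund--Darboux transformations}\label{section:kp}

This appendix is classical; see~\cite{Dic03,CSY92,HvdL01}. Let $K$ be a commutative $\mbC$-algebra, called the \emph{base algebra}, and let $\d:=\d_1$. To a series $\tau\in K[[\bft]]$ with $\tau(0)$ invertible, attach its \emph{wave function}
$$
\psi(z):=\frac{X(z)\tau}{\tau}=w(z)e^{\xi(z)},\qquad w(z)=1+\sum_{i\ge 1}w_i(\bft)z^{-i},
$$
and the pseudo-differential operators $P:=1+\sum_iw_i\d^{-i}$ and $L:=P\d P^{-1}$. Let $B_n:=(L^n)_+$ be the differential part of $L^n$, and consider the linear system
\begin{equation}\label{eq:linear}
\d_nf=B_nf,\qquad n\ge 1.
\end{equation}
The series $\tau$ is a \emph{KP tau-function} if $f=\psi(z)$ solves~\eqref{eq:linear}. This is equivalent to the Sato equations $\d_n(P)=(B_n-L^n)P$, which imply the Lax equations $\d_n(L)=[B_n,L]$. An \emph{eigenfunction} for $\tau$ is a solution $\Phi\in K[[\bft]]$ of~\eqref{eq:linear}. If $\Phi(0)$ is invertible, the passage from $\tau$ to $\Phi\tau$ is a \emph{forward B\"acklund--Darboux transformation}. An \emph{mKP tau-sequence} is a sequence $(\tau_N)_{N\in\mbZ}$ of KP tau-functions in which each $\tau_{N+1}$ is such a transform of $\tau_N$.

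\begin{proposition}[\cite{CSY92,HvdL01}]\label{proposition:Darboux}
Let $\tau$ be a KP tau-function and $\Phi$ an eigenfunction with $\Phi(0)$ invertible. Then $\Phi\tau$ is a KP tau-function, with Lax operator $DLD^{-1}$, where $D:=\d-\d(\Phi)/\Phi$.
\end{proposition}

\begin{proof}
We first find the wave function of $\Phi\tau$. On solutions of~\eqref{eq:linear}, all time derivatives can be expressed through $\d$. So there is a series $R=\sum_{j\ge 0}z^{-j}R_j$, with $R_j\in K[[\bft]][\d]$, such that $Gf=Rf$ for all solutions $f$. For $f=\psi(y)$ this reads
$$
R\psi(y)=(1-y/z)\,(Gw(y))\,e^{\xi(y)}.
$$
An operator with top term $a\d^m$ sends $\psi(y)$ to $(ay^m+\text{lower powers of }y)e^{\xi(y)}$. Hence $R=r-z^{-1}\d$ for some $r\in K[[\bft,z^{-1}]]$. After division by $e^{\xi(y)}$, both sides lie in $yK[[\bft,y^{-1},z^{-1}]]$, so we may set $y=z$. This gives $R\psi(z)=0$, that is, $r=z^{-1}\d(\psi)/\psi$. The wave function of $\Phi\tau$ is therefore
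$$
\widehat\psi=\frac{R\Phi}{\Phi}\,\psi=z^{-1}D\psi.
$$
Thus $\widehat P=DP\d^{-1}$ and $\widehat L=DLD^{-1}$.

Differentiating $D\Phi=0$ shows that the differential operator $\d_n(D)+DB_n$ annihilates $\Phi$. By division with remainder, it equals $\widehat B_nD$ for some differential operator $\widehat B_n$. Hence $\d_n\widehat\psi=\widehat B_n\widehat\psi$, or equivalently $\d_n(\widehat P)\widehat P^{-1}+\widehat L^n=\widehat B_n$. The first summand has negative order, so $\widehat B_n=(\widehat L^n)_+$.
\end{proof}

\end{document}
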